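\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dec}{dec}

\title{Hopfield networks attain the Shannon capacity\\
of the binary symmetric channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential rate at which a Hopfield network on $N$ neurons
can store patterns and retrieve them from noisy inputs, when the patterns are
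chosen together with the weights. If every neuron is flipped with probability
$p<1/2$, Shannon's theorem allows at most $2^{(1-h(p)+o(1))N}$ patterns.
Earlier constructions have vanishing rate, or a positive rate for small $p$. We
show that Shannon's bound is attained for every $p$, with symmetric pair
interactions, no self-couplings and Hopfield's asynchronous dynamics. Retrieval
is exact and takes time $O(\log N)$. It also succeeds when a small positive
fraction of the neurons is corrupted arbitrarily.
\end{abstract}

\section{Introduction}\label{sec1}

In 1982, Hopfield \cite{Hopfield} proposed to think of a memory as a local
minimum of a quadratic energy function of $N$ binary neurons, and of recall as a
descent towards this minimum, one neuron at a time. Such a network is an
error-correcting code which serves as its own decoder. The decoder is of a very
restricted kind. Its whole working memory consists of the $N$ received bits, it
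overwrites them as it goes, and it can never raise the energy.

For patterns drawn at random, the number that can be stored is modest. With
Hebb's rule it is of order $N/\log N$ \cite{MPRV}, and of order $N$ if a few
errors are tolerated \cite{Newman}. Even optimal weights do not get beyond about
$2N$ \cite{Cover,Gardner}. Koml\'os and Paturi \cite{KP88,KP93} proved that the
Hebbian network repairs every input with a small fraction of errors, and L\"owe
and Vermet \cite{LV} extended this to irregular architectures. Exponentially
many random patterns can be stored once the quadratic energy is given up
\cite{DHLUV}.

The picture changes if, as in coding theory, the designer may choose the
patterns. A quadratic energy can have exponentially many local minima, and the
question is how many of them can be made to withstand noise. Suppose that each
neuron is flipped independently with probability $p$, and say that a network
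with $2^{RN}$ retrievable patterns has rate $R$. By Shannon's theorem
\cite{Shannon}, asymptotically $R\le 1-h(p)$, where $h$ is the binary entropy. A
series of papers, going back to Platt and Hopfield \cite{PH}, has examined how
neural networks compare with good codes. Hillar and Tran \cite{HT} store
$2^{\Theta(\sqrt N)}$ patterns for every $p<1/2$. This is the largest possible
range of $p$, but the rate tends to zero. Fiete, Schwab and Tran \cite{FST}
reach a rate of order $1/\log N$. The strongest result known to us is due to
Chaudhuri and Fiete \cite{CF}. They imitate the expander codes of Sipser and
Spielman \cite{SS} with a layer of constraint neurons, and obtain a positive
rate for a sufficiently small fraction of errors. These works leave open whether
a Hopfield network can reach the rate $1-h(p)$. We prove that it can, for every
$p$.

We take from \cite{LV}, and through it from \cite{KP88,KP93}, the following
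idea. An exponential moment bound and a union bound over pairs of sets control
the crosstalk of Hebbian couplings for \emph{all} small error sets at once.
Hence only few neurons are misled, whatever the errors are, and the estimate can
be used repeatedly along a trajectory without any independence. We apply it to
Hebbian couplings with the opposite sign. These turn out to have $2^{(1-\eps)N}$
attractors of linear radius. To get from a small radius to the noise level $p$,
we add a mechanism by which the network first decodes short blocks of neurons in
place.

Section~\ref{sec2} fixes the model and the notion of capacity, and
Section~\ref{sec3} states the results. In Section~\ref{sec4} we study Hebbian
couplings of negative sign. The network which attains Shannon's bound is built
and analyzed in Section~\ref{sec5}. The Appendix supplies the short code used in
its blocks.

\section{The model}\label{sec2}

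A Hopfield network on $N$ neurons is given by weights $w_{ij}=w_{ji}$ with
$w_{ii}=0$ and by thresholds $\theta_i$. Its energy is
\[
H(\sigma)=-\sum_{i<j}w_{ij}\sigma_i\sigma_j+\sum_i\theta_i\sigma_i,
\qquad \sigma\in\{0,1\}^N .
\]
Since $\sigma_i^2=\sigma_i$, every polynomial of degree at most two is of this
form, up to an additive constant. We will define networks by such polynomials.
Let
\[
\partial_iH(\sigma)=H(\sigma)|_{\sigma_i=1}-H(\sigma)|_{\sigma_i=0}
=\theta_i-\sum_{j\ne i}w_{ij}\sigma_j .
\]
The update $T_i$ \emph{sends} neuron $i$ to $1$ if $\partial_iH(\sigma)<0$ and
to $0$ otherwise. The neuron is \emph{unstable} if this changes its value. A
state without unstable neurons is a fixed point.

In the \emph{random dynamics} $(\sigma(t))_{t\ge0}$, which is the one of
\cite{Hopfield}, the neurons are updated at the points of independent Poisson
processes of rate one. The \emph{sequential dynamics} iterates
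$S=T_N\circ\cdots\circ T_1$, and the \emph{parallel dynamics} updates all
neurons simultaneously. A flip made by a single update either lowers $H$, or
preserves $H$ and lowers the number of ones. Thus any sequence of single updates
contains finitely many flips. If it visits each neuron infinitely often, it ends
in a fixed point.

We write $d_H$ for the Hamming distance, $|z|$ for the number of ones in a word
$z$, $\log$ for the natural logarithm, and
$h(p)=-p\log_2p-(1-p)\log_2(1-p)$. A \emph{$p$-noisy copy} of a word is obtained
by flipping each coordinate independently with probability $p$.

Call a rate $R$ achievable at noise level $p$ if, for all large $N$, there are a
network on $N$ neurons and a set $\Xi$ of at least $2^{RN}$ fixed points such
that
\[
\min_{\xi\in\Xi}\PP[\text{the dynamics started in a $p$-noisy copy of $\xi$
ends in }\xi]\longrightarrow1 .
\]
The \emph{capacity} at noise level $p$ is the supremum of the achievable rates.
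Note that no neuron is free of charge. Auxiliary neurons count towards $N$, are
exposed to the same noise as the others, and have to be restored as well.

\section{Results}\label{sec3}

Our main result is the following.

\begin{theorem}\label{main}
Let $0<p<1/2$ and $0<\eps<1-h(p)$. There are constants $\varrho_0,c,C>0$ such
that for all large $N$ there is a Hopfield network on $N$ neurons, with integer
weights and thresholds of modulus at most $N^C$, and a set $\Xi$ of strict local
minima of its energy with
\[
|\Xi|\ge 2^{(1-h(p)-\eps)N},
\]
for which the following holds. For every $\xi\in\Xi$, the random dynamics
satisfies
\[
\PP[\sigma(t)=\xi\text{ for all }t\ge C\log N]\ge1-N^{-c}
\]
in each of these two cases:
\begin{itemize}
\item[\rm(a)] $\sigma(0)$ is a $q$-noisy copy of $\xi$, for any $q\in[0,p]$;
\item[\rm(b)] $\sigma(0)$ is any given state with
$d_H(\sigma(0),\xi)\le\varrho_0N$.
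\end{itemize}
Moreover, the sequential dynamics of this network, started in a $p$-noisy copy
of $\xi$, ends in $\xi$ with probability at least $1-N^{-c}$.
\end{theorem}

\begin{corollary}\label{cap}
For the random and for the sequential dynamics, the capacity of Hopfield
networks at noise level $p\in(0,1/2)$ equals $1-h(p)$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives the lower bound. The upper bound is Shannon's, and we
recall the argument. Let $a(y,\xi)$ be the probability that the dynamics started
in $y$ ends in $\xi$, so that $\sum_\xi a(y,\xi)\le1$. Suppose that each
$\xi\in\Xi$ is retrieved with probability at least $1/2$. For $\eps>0$ and large
$N$, a $p$-noisy copy of $\xi$ lies with probability at least $3/4$ among the
words whose own probability is at most $2^{-(h(p)-\eps)N}$. Therefore
\[
\tfrac14|\Xi|\le2^{-(h(p)-\eps)N}\sum_y\sum_{\xi\in\Xi}a(y,\xi)
\le2^{(1-h(p)+\eps)N}.\qedhere
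\]
\end{proof}

\begin{remark}
Theorem~\ref{main} is a statement about what the model permits. We do not claim
that the network can be learned, and its constants deteriorate quickly as
$\eps\to0$. Part (a) also uses that the noise reaches all neurons, since the
noise is what starts the first stage of the retrieval.
\end{remark}

One component of the construction is an associative memory in its own right. It
has no auxiliary neurons, and it works for every order of the updates.

\begin{theorem}\label{anti}
There is an absolute constant $C_0$ such that for all sufficiently small
$\varrho>0$ and all large $N$ there is a Hopfield network on $N$ neurons with a
set $\Xi$ of at least
\[
2^{(1-C_0\varrho\log^2(1/\varrho))N}
\]
strict local minima that has the following property. Let $\xi\in\Xi$ and
$d_H(\sigma,\xi)\le\varrho N$. Then the parallel dynamics leads from $\sigma$ to
$\xi$ in at most $1+\log_2N$ steps. Every sequence of single updates which
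visits each neuron infinitely often also leads from $\sigma$ to $\xi$.
\end{theorem}

\begin{remark}
The balls of radius $\varrho N$ around the patterns must be disjoint, so the
rate cannot exceed $1-h(\varrho)+o(1)$. The redundancy in Theorem~\ref{anti} is
thus optimal up to a factor $O(\log(1/\varrho))$. We do not know whether this
factor can be removed, nor whether Corollary~\ref{cap} holds for the parallel
dynamics. The patterns in Theorem~\ref{anti} are approximate solutions of a
linear system. Linear constraints have been used before to obtain exponentially
many patterns, in models with integer or real valued neurons \cite{KSS,MR}.
\end{remark}

\section{Technical preparations on Hebbian couplings}\label{sec4}

In this section we fix $\eta\in(0,1/16]$ and $\varrho,\beta\in(0,1)$ with
\begin{equation}\label{cond}
\beta\eta^2\ge128\,\varrho\log(2e/\varrho).
\end{equation}
Let $m=\lceil\beta n\rceil$, and let $\zeta^1,\dots,\zeta^m$ be independent and
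uniform in $\{-1,1\}^n$. Put
\[
G=\frac1m\sum_{\mu=1}^m\zeta^\mu(\zeta^\mu)^{\top},\qquad W=G-\mathrm{Id}.
\]
Thus $W$ is a Hebbian coupling matrix, and its diagonal vanishes. The first
lemma is the uniform estimate of the crosstalk mentioned in the Introduction. It
follows the scheme of \cite[Lemma 5.1]{LV}, and is also a case of the restricted
isometry property of random sign matrices \cite{BDDW}.

\begin{lemma}\label{cross}
With probability tending to one as $n\to\infty$, the following holds for all
integers $1\le k\le\varrho n$. If $u,v\in\{-1,0,1\}^n$ have at most $k$ nonzero
entries each, then $|u^\top Wv|\le\eta k$.
\end{lemma}

\begin{proof}
Fix $k,u,v$ and set $X_\mu=(u\cdot\zeta^\mu)(v\cdot\zeta^\mu)/k$. Then
$u^\top Wv/k=\frac1m\sum_\mu(X_\mu-\EE X_\mu)$. The even moments of a sum of
independent signs are at most those of a Gaussian variable with the same
variance. By the Cauchy--Schwarz inequality,
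$\EE|X_\mu|^j\le(2j-1)!!\le2^jj!$. Hence, for $|t|\le1/4$,
\[
\EE e^{tX_\mu}\le1+t\,\EE X_\mu+\sum_{j\ge2}(2|t|)^j
\le\exp(t\,\EE X_\mu+8t^2).
\]
Markov's inequality with $t=\pm\eta/16$ gives
$\PP[|u^\top Wv|>\eta k]\le2e^{-m\eta^2/32}$. There are at most
$(2en/k)^k\le(2e/\varrho)^{\varrho n}$ choices for each of $u$ and $v$. By
\eqref{cond}, the total probability of failure is at most
$2n(2e/\varrho)^{-2\varrho n}$.
\end{proof}

To find many words on which $G$ takes nearly the same value, we use a theorem on
sections of the cube.

\begin{theorem}[Vaaler \cite{Vaaler}]\label{vaaler}
If $V$ is an $m$-dimensional linear subspace of $\mathbb R^n$, then the
$m$-dimensional volume of $V\cap[-\frac12,\frac12]^n$ is at least one.
\end{theorem}

\begin{proposition}\label{outer}
Let $n$ be large in terms of $\eta,\varrho,\beta$, and let
$\cX\subset\{0,1\}^n$ be nonempty. There are a realization of $G$, a word
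$x^0\in\cX$ and a set $\Xi_0\subset\cX$ with
\[
|\Xi_0|\ge\tfrac12(\beta/100)^m|\cX|
\]
such that $Q(x)=(x-x^0)^\top G(x-x^0)$ has the following properties. If
$\xi\in\Xi_0$, $x\in\{0,1\}^n$ and $k=d_H(x,\xi)\le\varrho n$, then
\begin{itemize}
\item[\rm(i)] $k/2\le Q(x)-Q(\xi)\le3k/2$;
\item[\rm(ii)] $(1-2\xi_i)\,\partial_iQ(x)\ge1/2$ for all but at most $8\eta k$
indices $i$.
\end{itemize}
\end{proposition}

We call the neurons which violate the inequality in (ii) \emph{misled}. For the
energy $Q$, every other neuron $i$ is sent to $\xi_i$. The weights of this
energy are $w_{ij}=-2W_{ij}$. Since $|G_{ij}|\le1$, we have
$|\partial_iQ|\le2n$ on the whole cube.

\begin{proof}
As $\EE G^2=(1+\frac{n-1}m)\mathrm{Id}$ and $m\le n$, we have
$\EE\|Gx\|_2^2\le2n^2/m$ for each $x\in\cX$. With probability at least $1/2$,
the average of $\|Gx\|_2^2$ over $\cX$ is therefore at most $4n^2/m$. Fix a
matrix $G$ with this property which also satisfies the conclusion of
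Lemma~\ref{cross}. The set $\cX'$ of $x\in\cX$ with $\|Gx\|_2^2\le8n^2/m$
contains at least half of $\cX$.

Let $V$ be an $m$-dimensional subspace containing the range of $G$. Among the
points $Gx$, $x\in\cX'$, choose a maximal family with mutual
$\ell^\infty$-distances larger than $1/8$. The translates of
$V\cap[-\frac1{16},\frac1{16}]^n$ by these points are disjoint. By
Theorem~\ref{vaaler}, each has volume at least $8^{-m}$. They lie in the
Euclidean ball of $V$ with radius $\sqrt8\,n/\sqrt m+\sqrt n/16\le3n/\sqrt m$,
whose volume is at most $(3\sqrt{2\pi e}\,n/m)^m$. The family thus has at most
$(100/\beta)^m$ members. By maximality and the pigeonhole principle, there is
$x^0\in\cX'$ such that
\[
\Xi_0=\{\xi\in\cX':\|G(\xi-x^0)\|_\infty\le1/8\}
\]
has the required size.

Now let $\xi\in\Xi_0$, $\omega=G(\xi-x^0)$ and $v=x-\xi$. Then
\begin{equation}\label{expand}
Q(x)-Q(\xi)=k+v^\top Wv+2\,\omega\cdot v .
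\end{equation}
The last two terms have total modulus at most $(\eta+\frac14)k$, which proves
(i). Since $W_{ii}=0$, \eqref{expand} also gives
\[
(1-2\xi_i)\,\partial_iQ(x)=1+2(1-2\xi_i)\bigl((Wv)_i+\omega_i\bigr).
\]
So all misled neurons lie in $J=\{i:|(Wv)_i|>1/8\}$. This set is empty if $k=0$.
For $k\ge1$, take $J'\subset J$ with $|J'|=\min(|J|,k)$. Let $u_i$ be the sign
of $(Wv)_i$ on $J'$ and zero elsewhere. Lemma~\ref{cross} yields
$|J'|/8\le u^\top Wv\le\eta k$. Since $8\eta k<k$, it follows that $J'=J$, and
(ii) is proved.
\end{proof}

We note a consequence of (i). Suppose that $x$ starts at distance
$k_0\le\varrho n/4$ from $\xi\in\Xi_0$ and moves by single flips which do not
increase $Q$. Then at all times
\begin{equation}\label{trap}
d_H(x,\xi)\le3k_0 .
\end{equation}
Indeed, if this holds before a flip, the distance $k$ after the flip is at most
$3k_0+1\le\varrho n$. Thus (i) applies and gives $k/2\le3k_0/2$.

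\begin{proof}[Proof of Theorem~\ref{anti}]
Apply Proposition~\ref{outer} with $n=N$, $\cX=\{0,1\}^N$, $\eta=1/16$, with
$4\varrho$ in place of $\varrho$, and with
$\beta=2^{17}\varrho\log(e/(2\varrho))$. Take $H=Q$ and $\Xi=\Xi_0$. The size of
$\Xi$ is as claimed, because
$\beta\log(100/\beta)=O(\varrho\log^2(1/\varrho))$. Its elements are strict
local minima by (i). By (ii), a parallel step at least halves the number of
errors. A sequence of single updates which visits each neuron infinitely often
ends in a fixed point. By \eqref{trap}, its distance $k$ from $\xi$ is at most
$3\varrho N$. In a fixed point, all $k$ wrong neurons are misled. Hence
$k\le k/2$, that is, $k=0$.
\end{proof}

\section{Proof of the main result}\label{sec5}

We begin with an outline. As in Forney's concatenated codes \cite{Forney}, most
neurons are grouped into blocks of a large constant length $b$. Each block holds
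a word of a short code whose rate is close to $1-h(p)$. In a first stage, the
blocks move to their nearest codewords. A small fraction of them will be wrong,
and in a second stage the energy $Q$ repairs these.

The first stage has to manage with $o(b)$ additional neurons per block, and the
blocks have to keep their noisy content although there are no self-couplings. We
use a large penalty which forces each block to have exactly $b/2$ ones. Reaching
this weight costs few flips, and afterwards the block is frozen. A suitable
uniform field makes two neighboring weights equally favorable, and the block can
then follow much weaker forces. A timer, shared by all blocks, runs through a
list of commands of the form ``if your content is $z$, replace it by $z'$''. Two
sensors per block recognize $z$ and complete the field that unfreezes the block.
When the timer has run out, the field takes a second special value, at which the
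blocks follow $Q$. Broadcasting such commands is the principle of content
addressable processors \cite{Foster}. The use of geometrically decreasing
weights to make a symmetric network run a directed computation is also
classical; see \cite{Orponen}.

\medskip
\emph{Parameters.} Fix $\beta\in(0,1)$ with $\beta\log_2(100/\beta)\le\eps/4$.
For even $b$, let $\cB=\{z\in\{0,1\}^b:|z|=b/2\}$, and let $\cC\subsetneq\cB$
and $c_1>0$ be given by Lemma~\ref{inner} in the Appendix. Put
\[
\eta=\frac1{96b},\qquad\varrho=b^{-3},\qquad\varrho_0=\frac{\varrho}{24b}.
\]
We fix $b\ge8$ so large that Lemma~\ref{inner} applies, \eqref{cond} holds,
$e^{-c_1b}\le\varrho/24$ and $3/(b+3)<\eps/4$. From now on, constants may depend
on $p$ and $\eps$, and $N$ is large. ``With high probability'' means with
probability at least $1-N^{-c}$ for such a constant $c>0$.

For $z\in\cB$, let $\dec(z)$ be the nearest element of $\cC$, ties being broken
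by a fixed order on $\cC$. List $\cB\setminus\cC$ as $z_1,\dots,z_M$, in order
of nonincreasing distance from $\cC$. Obtain $z_s'\in\cB$ from $z_s$ by flipping
one $1$ and one $0$, both at positions where $z_s$ differs from $\dec(z_s)$.
This lowers the distance to $\dec(z_s)$ by two, and the distance to any other
codeword by at most two. Hence $\dec(z_s')=\dec(z_s)$, and $z_s'$ is a codeword
or comes later in the list. Consequently,
\begin{equation}\label{program}
\text{the substitutions $z_1\mapsto z_1',\ \dots,\ z_M\mapsto z_M'$, in this
order, take each $z\in\cB$ to $\dec(z)$.}
\end{equation}

\medskip
\emph{The network.} Let
\[
\ell=\lceil\log N\rceil,\qquad
L_i=\lceil20\varrho_0^{-1}\log N\rceil+i\ell\quad(0\le i\le2M+1),\qquad
L=L_{2M+1},
\]
\[
K=\Bigl\lfloor\frac{N-M-L}{b+3}\Bigr\rfloor,\qquad n=Kb,\qquad
F=N-K(b+2)-M-L .
\]
Then $F\ge K\ge N/(2b)$ and $n\ge(1-\eps/4)N$. The $N$ neurons are, in the order
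used by the sequential dynamics:
\begin{itemize}
\item the \emph{timer} $y_L,y_{L-1},\dots,y_1$;
\item the \emph{keys} $g_1,\dots,g_F$ and the \emph{commands}
$\pi_1,\dots,\pi_M$;
\item the \emph{sensors} $u_a,v_a$, for $1\le a\le K$;
\item the \emph{data neurons} $x=(x^1,\dots,x^K)$, where $x^a\in\{0,1\}^b$.
\end{itemize}
Timer, keys and commands are the \emph{control neurons}. Block $a$ consists of
$x^a,u_a,v_a$. Write
\[
\kappa=\sum_ig_i,\qquad r_a=|x^a|-b/2,\qquad
\val(z)=\sum_{j=1}^b2^{j-1}z(j),
\]
where $z(j)$ is the $j$th letter of the word $z$.

Let $Q$ and $\Xi_0$ be given by Proposition~\ref{outer} for $\cX=\cC^K$. The set
$\Xi$ consists of the words of $\Xi_0$, extended by zeros on the sensors and
control neurons. We use the same letter $\xi=(\xi^1,\dots,\xi^K)$ for a word and
its extension. We have
\[
\log_2|\Xi|\ge(1-h(p)-\eps/2)\,n-O(1)\ge(1-h(p)-\eps)N .
\]
Set $\Phi=3N$, $\Lambda=3M\Phi$ and $2D=\Lambda(F+2)+2\Phi$. The energy is
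\[
H=Q(x)+\sum_{a=1}^KH_a+H_{\mathrm{c}},
\]
where
\begin{align*}
H_a={}&D\,r_a(r_a-1)+\Lambda\,r_a(\kappa+u_a+v_a)
+\Phi\sum_{s=1}^M\sum_{j=1}^b\pi_s\bigl(3-2z_s'(j)\bigr)x^a(j)\\
&+u_a\Bigl(2^b-\tfrac12-\val(x^a)-\sum_{s}\pi_s\bigl(2^b-\val(z_s)\bigr)\Bigr)\\
&+v_a\Bigl(\tfrac12+\val(x^a)-\sum_{s}\pi_s\bigl(1+\val(z_s)\bigr)\Bigr),\\
H_{\mathrm{c}}={}&N^5\sum_{j=1}^L3^{L-j}y_j\Bigl(1-2\sum_{i<j}y_i\Bigr)
+N^3\kappa\Bigl(1-2\sum_{j=1}^Ly_j\Bigr)\\
&+N^3\sum_{s=1}^M\pi_s\bigl(1+2y_{L_{2s-1}}-2y_{L_{2s}}\bigr).
\end{align*}
This is a polynomial of degree two. Multiplication by $2m$ does not affect the
dynamics and makes the coefficients integers. They are bounded by a power of
$N$, because $L=O(\log N)$. The next lemma contains all that we will use about
$H$.

\begin{lemma}\label{rules}
In every state, the updates act as follows.
\begin{itemize}
\item[\rm(R1)] The neuron $y_j$ is sent to $1$ if and only if $y_i=1$ for some
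$i<j$. A key is sent to $1$ if and only if $y\ne0$. The command $\pi_s$ is sent
to $1$ if and only if $y_{L_{2s-1}}=0$ and $y_{L_{2s}}=1$.
\item[\rm(R2)] Both sensors of block $a$ are sent to $1$ if $r_a<0$. They are
sent to $0$ if $r_a>0$, or if $r_a=0$ and $\pi=0$. If $r_a=0$ and $\pi_s$ is the
only nonzero command, then $u_a$ is sent to $1$ if and only if
$\val(x^a)\ge\val(z_s)$, and $v_a$ is sent to $1$ if and only if
$\val(x^a)\le\val(z_s)$.
\item[\rm(R3)] A data neuron $x^a(j)$ is unstable if and only if flipping it
decreases $|r_a|$, apart from the following two exceptions.
\begin{itemize}
\item[\rm(E1)] We have $\kappa=u_a=v_a=0$ and $\pi=0$, and the flip moves $r_a$
between $0$ and $1$. Then $\partial H=\partial Q$ for this neuron.
\item[\rm(E2)] We have $\kappa=F$, $u_a=v_a=1$ and $\pi\ne0$, and the flip moves
$r_a$ between $-1$ and $0$. If $\pi_s$ is the only nonzero command, the neuron
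is then sent to $z_s'(j)$.
\end{itemize}
\end{itemize}
Moreover, each $\xi\in\Xi$ is a strict local minimum of $H$.
\end{lemma}

\begin{proof}
For $y_j$, the difference $\partial H$ contains the term
$N^53^{L-j}(1-2\sum_{i<j}y_i)$, of modulus at least $N^53^{L-j}$. The remaining
terms have total modulus at most
\[
2N^5\sum_{l>j}3^{L-l}+2N^3(F+1)=N^5(3^{L-j}-1)+2N^3(F+1)<N^53^{L-j}.
\]
For a key or a command, $H_{\mathrm c}$ contributes an odd multiple of $N^3$ to
$\partial H$, while $\sum_aH_a$ contributes $O(N^2)$. This proves (R1).

For a sensor, $\partial H$ is $\Lambda r_a$ plus the bracket which multiplies
the sensor in $H_a$. The bracket has modulus at most $(M+1)2^b<\Lambda$, and it
is positive if $\pi=0$. If only $\pi_s$ is nonzero, the two brackets are
$\val(z_s)-\val(x^a)-\frac12$ and $\val(x^a)-\val(z_s)-\frac12$. This proves
(R2).

For $x^a(j)$, let $r$ be the value which $r_a$ takes when $x^a(j)=0$. Then
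\[
\partial H=2Dr+\Lambda(\kappa+u_a+v_a)+\Phi\sum_s\pi_s\bigl(3-2z_s'(j)\bigr)+E,
\]
where $E=2^{j-1}(v_a-u_a)+\partial Q$ satisfies $|E|\le2^b+2n<\Phi$. The general
rule in (R3) follows if $\partial H>0$ for $r\ge0$ and $\partial H<0$ for
$r\le-1$. For $r\ge1$, this is clear. For $r=0$, we have
$\partial H\ge\Phi+E>0$ outside (E1), and $\partial H=\partial Q$ in (E1). For
$r=-1$, the choice of $D$ gives
\begin{equation}\label{edge}
\partial H=-\Lambda(F+2-\kappa-u_a-v_a)
+\Phi\Bigl(\sum_s\pi_s\bigl(3-2z_s'(j)\bigr)-2\Bigr)+E .
\end{equation}
Outside (E2), this is at most $-2\Phi+E<0$. In (E2) with the single command
$\pi_s$, it equals $\Phi(1-2z_s'(j))+E$, which is negative exactly if
$z_s'(j)=1$. Finally, the right side of \eqref{edge} is always less than
$\Lambda<2D$, so $\partial H<0$ for $r\le-2$.

All these inequalities are strict. In the state $\xi$, the neurons in case (E1)
have $\partial Q\ge1/2$ by Proposition~\ref{outer}(ii). The last assertion
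follows.
\end{proof}

We treat the second stage first. The errors it inherits depend on the couplings
and on the past of the dynamics, so it is essential that
Proposition~\ref{outer} holds for all small error sets. Given $\xi\in\Xi$, call
block $a$ \emph{wrong} if $x^a\ne\xi^a$.

\begin{lemma}\label{second}
Let $\xi\in\Xi$. Suppose that initially all control neurons are $0$ and at most
$\varrho K/6$ blocks are wrong. Then, with high probability, the random dynamics
is in $\xi$ at time $(12b+2)\log N$. If in addition $r_a=u_a=v_a=0$ for all $a$
initially, then the sequential dynamics ends in $\xi$.
\end{lemma}

\begin{proof}
By (R1), the control neurons remain $0$, so (E2) never occurs. Call a block
\emph{regular} if $r_a\in\{0,1\}$ and $u_a=v_a=0$. By (R2) and (R3), a regular
block stays regular, and all its flips are of type (E1). Thus only a misled
neuron can create a new error in it. A wrong regular block has a data neuron
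which is $0$ and should be $1$ if $r_a=0$, and one which is $1$ and should be
$0$ if $r_a=1$. This neuron is unstable unless it is misled.

Put $\nu_a=0$ for a regular block, and otherwise
\[
\nu_a=\begin{cases}r_a+u_a+v_a,&r_a\ge0,\\ |r_a|+4-u_a-v_a,&r_a<0.\end{cases}
\]
By (R2) and (R3), a block which is not regular contains an unstable neuron, and
each of its flips lowers $\nu_a$ by at least one. If such a block is not wrong,
then $r_a=0$ and only its sensors can flip. Define
\[
\Psi=\sum_{a\text{ wrong}}\bigl(d_H(x^a,\xi^a)+2\nu_a\bigr).
\]
Each summand is at most $2b+8\le3b$. Hence $\Psi\le\varrho n/2$ initially, and
there are always at least $\Psi/(3b)$ wrong blocks.

As long as $\Psi\le\varrho n$, at most $8\eta\Psi=\Psi/(12b)$ neurons are
misled. By what we have seen, only these can increase $\Psi$, and they increase
it by one. On the other hand, each wrong block without a misled neuron contains
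an unstable neuron whose flip lowers $\Psi$ by at least one. There are at least
$\Psi/(3b)-\Psi/(12b)=\Psi/(4b)$ such blocks. On $\{\Psi\le\varrho n\}$, the
generator $\mathcal L$ of the random dynamics therefore satisfies
\[
\mathcal L\,3^{\Psi}\le3^\Psi\Bigl(2\cdot\frac{\Psi}{12b}
-\frac23\cdot\frac\Psi{4b}\Bigr)=0,\qquad
\mathcal L\Psi\le-\frac{\Psi}{6b}.
\]
So $3^{\Psi(t)}$ and $e^{t/(6b)}\Psi(t)$ are supermartingales when stopped at
the first time that $\Psi>\varrho n$. The first shows that this time is finite
with probability at most $3^{-\varrho n/2}$. With the second, we obtain
\[
\PP[\Psi(12b\log N)\ge1]\le3^{-\varrho n/2}+nN^{-2}.
\]
Once $\Psi=0$, we have $x=\xi$ forever, and each sensor is sent to $0$ at its
next update. With probability at least $1-1/N$, all sensors are updated within a
further time $2\log N$.

Under the additional assumption, all blocks are regular, so no flip increases
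$Q$. The initial distance is at most $\varrho n/6$. By \eqref{trap}, the
sequential dynamics ends in a fixed point at distance $k\le\varrho n/2$ from
$\xi$. There, each wrong block contains a misled neuron. Hence
$k/b\le8\eta k=k/(12b)$, and $k=0$.
\end{proof}

We turn to the first stage of the random dynamics. By (R1), the control neurons
evolve on their own. Let $t_*$ be the first time at which they are all $0$.
Define the \emph{front}
\[
f(t)=\min\{j:y_j(t)=1\},
\]
with $f(t)=L+1$ if $y(t)=0$. Timer neurons with $j\le f$ are sent to $0$, and
those with $j>f$ are sent to $1$. Hence the front is nondecreasing. It moves
exactly when $y_f$ is updated, and then jumps to the next timer neuron with
value $1$. Its holding times are independent standard exponential variables. Put
\[
t_i=\inf\{t\ge0:f(t)>L_i\},\qquad\tau=\frac{\log N}{2b},\qquad
t_{\max}=2L+2\log N .
\]
A neuron is \emph{punctual} if it is updated in every open subinterval of
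$[0,t_{\max}]$ of length $\tau$. A block is punctual if all its $b+2$ neurons
are punctual and none of them is updated before the first update of a key.

\begin{lemma}\label{timing}
For every initial state in which at least $F/4$ keys are $0$, the following hold
with high probability.
\begin{itemize}
\item[\rm(T1)] $t_*\le t_{\max}$.
\item[\rm(T2)] All timer neurons, all commands, and all but at most
$\varrho K/12$ blocks are punctual.
\item[\rm(T3)] We have $\kappa<F$ up to time $3\tau$, and every key is updated
before time $2\log N$.
\item[\rm(T4)] $t_{i+1}-t_i\ge8\tau$ for every $i\le2M$ with $t_i>\tau$.
\end{itemize}
If at least $5\log N$ of the neurons $y_1,\dots,y_{L_0}$ are initially $1$, then
with high probability also
\begin{itemize}
\item[\rm(T5)] $t_0\ge2\log N$.
\end{itemize}
\end{lemma}

\begin{proof}
A sum of $k$ independent standard exponential variables lies in $[k/2,2k]$,
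except with probability exponentially small in $k$. Also, with probability at
least $1-1/N$, all neurons are updated within time $2\log N$ after a given
stopping time.

The front jumps at most $L$ times, so $t_{2M+1}\le2L$ with high probability.
Afterwards, keys and commands are sent to $0$. This gives (T1). The front visits
each timer neuron which is initially $1$, and this gives (T5).

Dividing $[0,t_{\max}]$ into intervals of length $\tau/2$, we see that a neuron
fails to be punctual with probability at most
$(2t_{\max}/\tau)e^{-\tau/2}=O(N^{-1/(4b)})$. A given block is touched before
the first key with probability at most $(b+2)/F$. Now (T2) follows from a union
bound over the $O(\log N)$ timer neurons and commands, and from Markov's
inequality for the blocks.

Since $3\tau\le\frac12\log N$, the keys which are initially $0$ are all updated
by time $3\tau$ with probability at most $(1-N^{-1/2})^{F/4}$. This proves the
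first part of (T3), and the second was noted above.

If all timer neurons are punctual, then each of them is updated before time
$\tau$. Therefore
\begin{equation}\label{clean}
y_j(t)=1\quad\text{if and only if}\quad j\ge f(t),\qquad\text{for all }t\ge\tau .
\end{equation}
If moreover $t_i>\tau$, all $y_j$ with $j>L_i$ equal $1$ at the stopping time
$t_i$. Given any such state at time $t_i$, the difference $t_{i+1}-t_i$ is a sum
of $\ell$ independent standard exponential variables. As $\ell/2\ge8\tau$, we
obtain (T4).
\end{proof}

\begin{lemma}\label{first}
Assume {\rm(T1)--(T4)}, and let block $a$ be punctual.
\begin{itemize}
\item[\rm(i)] If its initial content is a word of $\cC$, then its content does
not change up to time $t_*$.
\item[\rm(ii)] If {\rm(T5)} holds and its initial content is $\tilde z$, then
its content at time $t_*$ is $\dec(z)$, for some $z\in\cB$ with
$d_H(z,\tilde z)=\bigl||\tilde z|-b/2\bigr|$. Both its sensors are then $0$.
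\end{itemize}
\end{lemma}

\begin{proof}
We start with two observations. First, (E1) does not apply at any update in
block $a$ at a time $t<t_*$. Indeed, some key was updated before $t$. If
$y(t)\ne0$, then $y$ has been nonzero since time $0$, so this key is $1$. If
$y(t)=0$, then some key or command is $1$, because $t<t_*$. Second, by (R1) and
\eqref{clean},
\begin{equation}\label{command}
\text{at a time $t\ge\tau$, the command $\pi_s$ is sent to $1$ if and only if }
t_{2s-1}\le t<t_{2s}.
\end{equation}

(i) Suppose that the first flip of a data neuron of the block occurs at a time
$t<t_*$. It increases $|r_a|$, so it is of type (E2). Hence $u_a=v_a=1$ at that
time, and $t>3\tau$ by (T3). Both sensors had their last update in
$(t-\tau,t)$.

At most one command takes the value $1$ during $(t-\tau,t)$. To see this, note
that any such command was sent to $1$ at some time in $(t-2\tau,t)$. If this
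happened for $\pi_s$ and $\pi_{s'}$ with $s<s'$, then \eqref{command} would give
\[
\tau<t-2\tau<t_{2s}\le t_{2s+1}\le t_{2s'-1}<t,
\]
contrary to (T4). By (R2), one and the same command $\pi_s$ was thus the only
nonzero command at the last updates of $u_a$ and of $v_a$, and
$\val(x^a)=\val(z_s)$. This is impossible, since $\val$ is injective and
$z_s\notin\cC$.

(ii) By (T3) and (T5), we have $\kappa=F$ throughout $[t_0,t_{2M+1}]$. By (T4)
and (T5), all gaps $t_{i+1}-t_i$ are at least $8\tau$, and $t_1>b\tau$. By
\eqref{command} and punctuality, $\pi=0$ on $[2\tau,t_1]$. During
$[t_{2s-1},t_{2s+1}]$, the command $\pi_s$ switches to $1$ before
$t_{2s-1}+\tau$ and back to $0$ in $(t_{2s},t_{2s}+\tau)$. No command changes
otherwise in this interval.

Before $t_1$, exception (E2) cannot occur, since $\kappa<F$ up to time $2\tau$
and $\pi=0$ afterwards. So each data flip in the block decreases $|r_a|$. While
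$r_a\ne0$, there is such a flip in every interval of length $\tau$. By time
$b\tau/2$, the content is a word $z\in\cB$ at the stated distance from
$\tilde z$, and it remains $z$ until $t_1$. By time $(b/2+1)\tau<t_1$, both
sensors are $0$.

We claim the following for $1\le s\le M$. If $x^a\in\cB$ and $u_a=v_a=0$ at time
$t_{2s-1}$, then the same is true at time $t_{2s+1}$, and in between the content
has undergone the substitution $z_s\mapsto z_s'$.

Suppose first that $x^a\ne z_s$. By (R2), one of the two sensors is sent to $0$
whether $\pi_s$ is $0$ or $1$. So (E2) never applies, and the content does not
change.

Suppose now that $x^a=z_s$. The content is frozen until both sensors are $1$.
This happens after $\pi_s$ has switched to $1$, and before $t_{2s-1}+2\tau$. By
(R3), the block then has exactly one unstable neuron, namely the $1$ of $z_s$
which is $0$ in $z_s'$. After it has flipped, we have $r_a=-1$, so the sensors
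remain $1$. The only unstable neuron of the block is now the $0$ of $z_s$ which
is $1$ in $z_s'$. Hence $x^a=z_s'$ before time $t_{2s-1}+4\tau<t_{2s}$. From
then until $t_{2s+1}$, no data neuron of the block is unstable, either under the
general rule or under (E2).

In both cases, $r_a=0$ and $\pi=0$ from time $t_{2s}+\tau$ until $t_{2s+1}$. So
both sensors are $0$ by time $t_{2s}+2\tau<t_{2s+1}$, and they stay $0$ until
$t_{2s+1}$. This proves the claim.

By \eqref{program}, the content at time $t_{2M+1}$ is $\dec(z)$. Afterwards
$\pi=0$, and nothing changes in the block until $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The size of $\Xi$, the bound on the weights and the minimality of the patterns
have been checked. For the random dynamics, it suffices to show that, with high
probability, $t_*\le t_{\max}$ and at most $\varrho K/6$ blocks are wrong at
time $t_*$. Lemma~\ref{second} and the strong Markov property then show that
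$\xi$ is reached by time $t_{\max}+(12b+2)\log N=O(\log N)$.

In case (b), at most $\varrho_0N\le\varrho K/12$ neurons are corrupted. In
particular, Lemma~\ref{timing} applies. By Lemma~\ref{first}(i), a block which
is wrong at time $t_*$ was wrong initially or is not punctual. There are at most
$\varrho K/12$ blocks of each kind.

In case (a) with $q\le\varrho_0/2$, there are at most $\varrho_0N$ errors with
high probability, and we are in case (b). Let $\varrho_0/2\le q\le p$. By
Chernoff's bound, with high probability at least $F/4$ keys are $0$ and at least
$5\log N$ of the neurons $y_1,\dots,y_{L_0}$ are $1$. So (T1)--(T5) hold with
high probability. The noisy blocks violate the conclusion of Lemma~\ref{inner}
independently, each with probability at most $\varrho/24$. With high
probability, at most $\varrho K/12$ of them do so. By Lemma~\ref{first}(ii),
every other punctual block has content $\xi^a$ at time $t_*$. Again, at most
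$\varrho K/6$ blocks are wrong.

It remains to treat the sequential dynamics. Measure time in sweeps, with
equally spaced updates, and define $f$, $t_i$ and $t_*$ as before. Every neuron
is updated in every open interval of length $2$. With high probability,
$f(0)\le L_0$. The timer is updated first, and in decreasing order. After its
first sweep, $y_j=1$ if and only if $j>f(0)$, and from then on the front
advances by one in each sweep. Consequently, all keys are $1$ and all commands
are $0$ before any block is touched. Neither exception in (R3) applies to an
update before $t_1$, and (E1) does not apply before $t_*$. Moreover, $t_1$ and
all gaps $t_{i+1}-t_i$ are at least $\ell-1$. The proof of
Lemma~\ref{first}(ii) therefore applies to every block, with $2$ in place of
$\tau$. At time $t_*$ we have $r_a=u_a=v_a=0$ for all $a$, and with high
probability at most $\varrho K/12$ blocks are wrong. The second part of
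Lemma~\ref{second}, whose proof does not depend on where the sweep starts,
completes the argument.
\end{proof}

\appendix
\section*{Appendix: On short codes of constant weight}
\setcounter{section}{1}
\setcounter{theorem}{0}

We need Shannon's coding theorem for words of weight $b/2$, with enough margin
to absorb the flips which restore this weight. The proof is the usual random
coding argument \cite{Shannon}.

\begin{lemma}\label{inner}
Let $0<p<1/2$ and $0<\eps<1-h(p)$. There is $c_1>0$ such that for all large even
$b$ there is a set $\cC\subsetneq\cB$ with $|\cC|\ge2^{(1-h(p)-\eps/4)b}$ and
the following property. Let $w\in\cC$ and $q\le p$, and let $\tilde z$ be a
$q$-noisy copy of $w$. With probability at least $1-e^{-c_1b}$, the word $w$ is
the unique nearest element of $\cC$ to every $z$ with
$d_H(z,\tilde z)\le\bigl||\tilde z|-b/2\bigr|$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $p+3\gamma<1/2$ and
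$h(p+3\gamma)+\gamma\le h(p)+\eps/4$. Let
$A=\lceil2^{(1-h(p)-\eps/4)b}\rceil$. Since $|\cB|\ge2^b/(b+1)$, we have
$A<|\cB|$ for large $b$. Draw $w^1,\dots,w^{2A}$ independently and uniformly
from $\cB$. Say that a noisy copy $\tilde z$ of $w^i$ \emph{fails} if
\[
d_H(\tilde z,w^j)-d_H(\tilde z,w^i)\le2\gamma b\qquad\text{for some }j\ne i .
\]
In this case, either $d_H(\tilde z,w^i)>(p+\gamma)b$, or some other $w^j$ lies
within distance $(p+3\gamma)b$ of $\tilde z$. A ball of this radius contains at
most $2^{h(p+3\gamma)b}$ words. With Hoeffding's inequality, we see that a
$p$-noisy copy fails with probability at most
\[
e^{-2\gamma^2b}+2A(b+1)2^{(h(p+3\gamma)-1)b}
\le e^{-2\gamma^2b}+4(b+1)2^{-\gamma b}=:\delta ,
\]
on average over the choice of the words. Fix words for which the failure
probability, averaged over $i$, is at most $\delta$. Let $\cC$ consist of $A$ of
them with failure probability at most $2\delta$. They are distinct once
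$2\delta<1$.

Removing an error from $\tilde z$ lowers $d_H(\tilde z,w^i)$ by one and
$d_H(\tilde z,w^j)$ by at most one. So failure is an increasing event in the set
of errors, and the bound $2\delta$ holds for all $q\le p$. For every $q$, the
mean of $|\tilde z|$ is $b/2$. Hence $\bigl||\tilde z|-b/2\bigr|\le\gamma b$,
except with probability $2e^{-2\gamma^2b}$. If this inequality holds and
$\tilde z$ does not fail, the assertion follows from the triangle inequality.
\end{proof}

\end{document}
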